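\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbf{E}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}
\title{The Yaglom limit of slightly subcritical branching Brownian motion with absorption at all scales}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider binary branching Brownian motion with drift $-\sqrt2-\eps$ and absorption at the origin, started from its Yaglom limit. Let $N$ be the initial number of particles, $M$ the highest initial position, and $\zeta$ the extinction time. Berestycki, Liu, Mallein and Schweinsberg showed that $\log N$ and $M$ are, to first order as $\eps\to0$, constant multiples of $\zeta^{1/3}$. We find the joint limit law of $\zeta$, of $N$ itself, and of the particles within constant distance of $M$. We also determine the fluctuations of $\log N$ and $M$ given $\zeta>t$, for every choice of $t=t(\eps)$. There are four regimes, with transitions at $t\asymp\eps^{-3/2}$ and $t\asymp\eps^{-2}$. Finally, we obtain asymptotic equivalents for $\P(N=n)$ and for the density of $M$ at $z$, valid as $\eps\to0$ and $n,z\to\infty$ at arbitrary relative rates.
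\end{abstract}

{\small MSC: Primary 60J80; Secondary 60J65, 60F05, 60F10, 35K57

Keywords: Branching Brownian motion, Yaglom limit, local limit theorem, FKPP equation}

\section{Introduction}

Branching Brownian motion with absorption is a system of independent particles on $(0,\infty)$. Each particle follows a Brownian motion with drift $-\rho$, divides in two at rate one, and is removed on reaching $0$. We write $\X_t$ for the point measure of the positions at time $t$, $\zeta$ for the extinction time, and $\P_x$ for the law of the process started from one particle at $x$. Kesten \cite{kesten} proved that extinction is certain exactly when $\rho\ge\sqrt2$. Throughout the article,
\[
\beta=\sqrt2,\qquad \rho=\beta+\eps\quad(0<\eps\le 1/2),\qquad \theta=\rho^2/2-1=\beta\eps+\eps^2/2 .
\]

Harris and Harris \cite{hh} found the asymptotics of $\P_x(\zeta>t)$ for fixed $\rho$, and noted that the population size given $\zeta>t$ has a limit law. Liu \cite{liu} showed that the logarithm of the mean of this law is of order $\eps^{-1/2}$. Berestycki, Liu, Mallein and Schweinsberg \cite[Proposition 1.1 and Corollary 1.2]{blms} proved that the law of $\X_t$ under $\P_x(\,\cdot\,|\,\zeta>t)$ converges weakly to a law $\mathcal D^\rho$ that does not depend on $x$, the \emph{Yaglom limit}, and that this law is quasi-stationary. That is, if $\P$ denotes the law of the process started from $\mathcal D^\rho$, then
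\begin{equation}\label{qsd}
\P(\X_t\in\cdot\,,\ \zeta>t)=e^{-\theta t}\,\mathcal D^\rho .
\end{equation}
Let $N$ be the number of atoms of $\X_0$ and $M$ the largest one. The main result of \cite{blms}, Theorem 1.3 there, is that under $\P$, as $\eps\to0$,
\begin{equation}\label{old}
\big(\eps\zeta,\ \eps^{1/3}\log N,\ \eps^{1/3}M\big)\Rightarrow\Big(\frac V{\sqrt2},\ \frac{(3\pi^2V)^{1/3}}{2^{1/6}},\ \frac{(3\pi^2V)^{1/3}}{2^{2/3}}\Big),
\end{equation}
where $V$ is exponential with mean one.

This gives $N$ up to a factor $e^{o(\eps^{-1/3})}$, and only on the typical event $\zeta\asymp\eps^{-1}$. Our aim is to remove both restrictions.

\subsection{The configuration given the survival time}

Two constants attached to branching Brownian motion without absorption will appear. Let $\phi$ be the critical FKPP wave, that is, the solution of $\frac12\phi''+\beta\phi'+\phi(1-\phi)=0$ which decreases from $1$ to $0$. Exactly one of its translates satisfies
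\begin{equation}\label{kappa}
\phi(y)=(\kappa y+o(1))e^{-\beta y}\qquad\text{as }y\to\infty
\end{equation}
for some $\kappa>0$. We fix this translate and this $\kappa$. Next, let $c_*=\sqrt{\pi/2}\,C_*$, where $C_*ye^{-\beta y}$ is the asymptotic right tail of the limit law of the maximum of driftless branching Brownian motion, centered by $\beta t-\frac3{2\beta}\log t$. Let $\cE$ be the Poisson process of intensity $c_*\beta e^{-\beta x}\dd x$, decorated by the clusters of the extremal process of branching Brownian motion \cite{abbs,abk}. Thus $P(\max\cE\le x)=\exp(-c_*e^{-\beta x})$.

Put $\omega=2^{-3/4}\pi$, so that $\beta\omega^2=\pi^2/2$. For $z\ge0$, define
\[
\alpha(z)=\frac{\eps z^2}{\omega^2+\eps z^2},\qquad \gamma(z)=1-\alpha(z),\qquad S(z)=\int_0^z\alpha(x)\dd x=z-\frac{\omega}{\sqrt\eps}\arctan\frac{z\sqrt\eps}{\omega},
\]
\[
T(z)=\frac1\eps\Big(S(z)+\frac3{4\beta}\log\gamma(z)\Big)=\int_0^z\frac{x^2-\frac{3}{2\beta}x}{\omega^2+\eps x^2}\dd x .
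\]
For $t\ge0$, let $L(t)$ be the largest solution of $T(L)=t$, and set
\[
m(t)=L(t)-\frac1\beta\log\frac{\kappa L(t)^3}{2\pi^2}.
\]
The curve $L$ was introduced in \cite{phase}. It is shown there that, for $t=O(\eps^{-2})$, it gives up to $O(1)$ the height from which one particle has a fair chance of leaving descendants at time $t$.

\begin{theorem}\label{joint}
Let $t=t(\eps)\ge0$, and write $N^*=\beta^{-1}\log N$. Under $\P(\,\cdot\,|\,\zeta>t)$, the following hold as $\eps\to0$. In each case the convergence is joint with $\theta(\zeta-t)\Rightarrow V$, where $V$ is exponential with mean one and independent of the limit.
\begin{enumerate}
\item[(i)] Suppose that $\eps^{3/2}t$ has a finite limit, and write it as $\omega(r-\arctan r)$ with $r\ge0$. Let $W$ be independent of $\cE$ and have the gamma distribution with shape $1/(1+r^2)$ and scale one. Then
\[
\big(Ne^{-\beta m(\zeta)},\ M-m(\zeta),\ \X_0-m(\zeta)\big)\Rightarrow\Big(\frac W2,\ \max\cE+\frac{\log W}\beta,\ \cE+\frac{\log W}\beta\Big),
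\]
where the last coordinates are translated point measures, with the vague topology.
\item[(ii)] If $\eps^{-3/2}\ll t\ll\eps^{-2}$, then, with $V'$ exponential of mean one,
\[
\frac{\pi^2}{2\eps^3t^2}\big(m(t)-N^*,\ m(t)-M\big)\Rightarrow(V',V').
\]
\item[(iii)] If $\eps^2t\to B\in(0,\infty)$, then $(\eps N^*,\eps M)\Rightarrow(Z_B,Z_B)$, where for $0<y\le B$,
\[
P(Z_B\le y)=\sqrt{\frac2{\pi^3B}}\sum_{k\in\mathbb Z}\int_0^y(x-2ky)\sin\Big(\frac{\pi x}B\Big)\exp\Big(\frac{\pi^2-x^2}{2B}+2k(x-ky)\Big)\dd x .
\]
\item[(iv)] If $\eps^2t\to\infty$, then $t^{-1/2}(N^*,M)\Rightarrow(Z,Z)$, where $Z$ is the norm of a standard Gaussian vector in $\mathbb R^3$.
\end{enumerate}
\end{theorem}

Along subsequences, these cases cover every choice of $t$. The choice $t=0$ sharpens \eqref{old}. Indeed, $\beta L(t)=(3\pi^2t)^{1/3}+\frac34+\frac35\beta\eps t+o(1)$ when $t\asymp\eps^{-1}$, so under $\P$,
\[
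\Big(\eps\zeta,\ \ \zeta e^{-(3\pi^2\zeta)^{1/3}}N,\ \ \sqrt2M-\log N\Big)\Rightarrow\Big(\frac V{\sqrt2},\ \ \frac{2\sqrt2\,e^{3/4}}{3\kappa}\,e^{3V/5}\,W,\ \ \log\frac{2c_*}{V'}\Big),
\]
where $V,W,V'$ are independent exponential variables of mean one.

The closest results at this precision concern the critical drift. There, estimates on the population up to a constant factor and on the maximum up to an additive constant were obtained by Berestycki, Berestycki and Schweinsberg \cite{bbs} and by Maillard and Schweinsberg \cite{ms}. The latter paper also contains the critical analogue of \eqref{old}.

\subsection{Local limit theorems}

Our second result describes the laws of $N$ and $M$ point by point, from values far below the typical ones to the extreme upper tails. Define
\[
\Psi(z)=\gamma(z)^{-3/4}\Big(\frac{2\pi^2}{\kappa z^3}\Big)^{\alpha(z)}e^{-\beta S(z)},
\]
\[
\Theta_N(y)=\sum_{k\ge1}k^2\Big(k^2-\frac{3y}{\pi^2}\Big)e^{-(k^2-1)\pi^2/2y},\qquad
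\Theta_M(y)=e^{-y/2}\sum_{k\ge1}(-1)^{k+1}k^2e^{-(k^2-1)\pi^2/2y}.
\]
The last two functions are positive and tend to $1$ as $y\to0$.

\begin{theorem}\label{local}
Let $\eps\to0$ and $n\to\infty$, with no relation between the two. Then, with $z=\beta^{-1}\log n$ and $\alpha=\alpha(z)$,
\begin{equation}\label{locN}
\P(N=n)\sim\frac{\alpha\,\Psi(z)}{2^{\alpha}\,\Gamma(1-\alpha)\,n}\ \Theta_N\Big(\frac\theta2\log\big(n\sqrt{\log n}\big)\Big).
\end{equation}
The variable $M$ has a right-continuous density $p_M$. As $\eps\to0$ and $z\to\infty$, again with no relation between the two,
\begin{equation}\label{locM}
\P(M>z)\sim c_*^{\alpha(z)}\,\Psi(z)\,\Theta_M(\eps z),\qquad p_M(z)\sim\beta\alpha(z)\,\P(M>z).
\end{equation}
\end{theorem}

For $1\ll\log n\ll\eps^{-1/3}$, formula \eqref{locN} reads $\P(N=n)\sim\sqrt2\,\eps(\log n)^2/(\pi^2n)$. For $z\asymp\eps^{-1/3}$ we have $\Psi(z)\sim\exp(-4\eps z^3/3\pi^2)$, and we get local forms of the marginals in \eqref{old}. Since the rates are arbitrary, the theorem also gives information for each small \emph{fixed} $\eps$. By \eqref{poisson} and \eqref{sizes} below, as $n\to\infty$,
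\[
\P(N=n)\asymp n^{-1-\rho^2/2}(\log n)^{1-\theta/2}.
\]
So for such $\eps$, the moment $\E N^p$ is finite if and only if $p<\rho^2/2$.

Two finer questions are not answered here: the asymptotics in Theorem \ref{local} for bounded $n$ and $z$, and the law of $M-N^*$ to constant order in cases (ii)--(iv) of Theorem \ref{joint}.

The proof of \eqref{old} in \cite{blms} couples the process with the critical one, which is accurate for times of order $\eps^{-1}$. We work instead with the FKPP equation. By \eqref{qsd}, the Laplace functional of $\mathcal D^\rho$ at a function $f$ is determined by the time lag between the solution started from $f$ and the survival probability. Section \ref{sec2} sets this up, and proves two regularity properties that turn asymptotics of Laplace transforms into local ones. In Section \ref{sec3} we compute the Laplace functional in all ranges and prove Theorems \ref{local} and \ref{joint}.

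\section{The Laplace functional of the Yaglom limit}\label{sec2}

In this section $\eps$ is fixed. Let $\cM$ be the set of nondecreasing functions from $(0,\infty)$ to $[0,1]$. For $f,g\in\cM$, put $f\oplus g=f+g-fg$ and $Y_f(\sum_i\delta_{x_i})=\prod_i(1-f(x_i))$, so that $Y_{f\oplus g}=Y_fY_g$. Define
\[
u^f_s(x)=1-\E_xY_f(\X_s),\qquad u_s(x)=u^1_s(x)=\P_x(\zeta>s),\qquad G(f)=1-\E Y_f(\X_0).
\]
The function $u^f$ is the bounded solution of
\begin{equation}\label{fkpp}
\partial_su=\cL u-u^2,\qquad \cL u=\tfrac12u''-\rho u'+u,
\end{equation}
with initial value $f$ and with value $0$ at $x=0$. Translating the process shows that $u_s^f\in\cM$. Clearly $\max(u^f,u^g)\le u^{f\oplus g}\le u^f+u^g$. Since $e^{\beta(x-\eps s)}$ solves the linear equation $\partial_su=\cL u$,
\begin{equation}\label{expbound}
f(x)\le Ce^{\beta x}\ \text{ for all }x\quad\Longrightarrow\quad u^f_s(x)\le Ce^{\beta(x-\eps s)}\ \text{ for all }s,x.
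\end{equation}
The branching property and \eqref{qsd} give
\begin{equation}\label{Gflow}
G(u^f_s)=e^{-\theta s}G(f),\qquad \E\big[Y_f(\X_0);\,\zeta>t\big]=G(f\oplus u_t)-G(f).
\end{equation}

Let $\nu(\mathrm dx)=xe^{-\rho x}\dd x$ on $(0,\infty)$, and let $R$ be a three-dimensional Bessel process, started from $x$ under $\mathbb P_x$. The function $e^{\theta s-\rho x}(u^f_s-u^g_s)(x)$ solves the Dirichlet heat equation with killing at rate $u^f+u^g$. By the Feynman--Kac formula, for bounded $F$,
\begin{equation}\label{FK}
e^{\theta s}\int F\,(u^f_s-u^g_s)\dd\nu=\int(f-g)(x)\,\mathbb E_x\Big[F(R_s)\,e^{-\int_0^s(u^f_r+u^g_r)(R_r)\dd r}\Big]\nu(\mathrm dx).
\end{equation}
Taking $F=1$ and $g=0$, we see that $e^{\theta s}\int u^f_s\dd\nu$ decreases to a limit, which we call $A(f)$. Letting $s\to\infty$ in \eqref{FK},
\begin{equation}\label{Adiff}
A(f)-A(g)=\int(f-g)\,\Pi_{f,g}\dd\nu,\qquad \Pi_{f,g}(x)=\mathbb E_x\Big[e^{-\int_0^\infty(u^f_s+u^g_s)(R_s)\dd s}\Big].
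\end{equation}
Bessel processes can be coupled monotonically in their starting point, so $\Pi_{f,g}$ is nonincreasing. The next lemma extends to general $f$ the Bessel representation used in \cite{hh} for the survival probability.

\begin{lemma}\label{GA}
We have $A(1)>0$, and $G(f)=A(f)/A(1)$ for all $f\in\cM$.
\end{lemma}

\begin{proof}
By \eqref{expbound}, $u^f_s(x)\le u_s(x)\le e^{\beta(x-\eps s)}$. Since $R_s=o(s)$, we get $\Pi_{1,0}>0$ and $A(1)>0$.

Let $u=u^f$ and $v=e^{\theta s-\rho x}u$. Using $u^2\le u^{1+3\eps/(4\beta)}$, we obtain $uv\le e^{-\eps^2s/4-\eps x/4}$. Let $k_s$ be the heat kernel on $(0,\infty)$ with killing at $0$. By Duhamel's formula,
\[
v(s,x)=\int k_s(x,y)v(0,y)\dd y-\int_0^s\!\!\int k_{s-r}(x,y)(uv)(r,y)\dd y\dd r .
\]
The part $r>s/2$ is exponentially small in $s$. Also, $s^{3/2}k_s(x,y)$ is bounded by $\sqrt{2/\pi}\,xy$ and converges to it. By dominated convergence,
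\[
s^{3/2}v(s,x)\to\sqrt{2/\pi}\,x\Big(\int f\dd\nu-\int_0^\infty\!\!\int y\,(uv)(r,y)\dd y\dd r\Big)=\sqrt{2/\pi}\,xA(f),
\]
where the equality follows from \eqref{FK}. For continuous $f$, the definition of $\mathcal D^\rho$ now gives $G(f)=\lim_s u^f_s(x)/u_s(x)=A(f)/A(1)$. For general $f$, apply this to $u^f_1$, and use \eqref{Gflow} and $A(u^f_1)=e^{-\theta}A(f)$.
\end{proof}

The following comparison allows us to disregard the shape of a solution near its front.

\begin{lemma}\label{compare}
Let $f,g\in\cM$ and $a>0$. If $f\ge g$ on $(0,a]$ and $\int_0^a(f-g)\dd\nu\ge\int_a^\infty g\dd\nu$, then $G(f)\ge G(g)$.
\end{lemma}

\begin{proof}
As $\Pi_{f,g}$ is nonincreasing, \eqref{Adiff} gives $A(f)-A(g)\ge\Pi_{f,g}(a)\big(\int_0^a(f-g)\dd\nu-\int_a^\infty g\dd\nu\big)$.
\end{proof}

We write $\Phi(\lambda)=1-\E e^{-\lambda N}$. The proof of log-concavity by splitting, in part (a) below, follows Brascamp and Lieb \cite{bl} and Lions \cite{lions}. Part (b) rests on the classical link between completely monotone sequences and Pick functions, for which see \cite{lp}.

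\begin{lemma}\label{shape}
(a) If $f$ is constant or the indicator of a half-line $(z,\infty)$, then $u^f_s$ is log-concave. The functions $z\mapsto\P(M>z)$ and $z\mapsto\Phi(e^{z})$ are log-concave.

(b) The law of $N$ is a mixture of geometric laws on $\{1,2,\dots\}$. In particular, $\P(N=n)$ is nonincreasing in $n\ge1$.
\end{lemma}

\begin{proof}
Fix $s$, put $\delta=s/j$, and round all branching times up to multiples of $\delta$. Given the underlying Yule tree, the finitely many trajectories converge jointly in law to the original ones as $j\to\infty$. The product defining $u^f_s(x)$ is almost surely continuous at the limit. Therefore $u^f_s=\lim_j(P_\delta\circ\mathsf g)^jf$ pointwise. Here
\[
\mathsf g(u)=\frac{e^\delta u}{1+(e^\delta-1)u}
\]
acts pointwise, and $P_\delta$ has the kernel $(2\pi\delta)^{-1/2}e^{-(y-x+\rho\delta)^2/2\delta}(1-e^{-2xy/\delta})$.

(a) The functions $w\mapsto\log(1-e^{-e^w})$ and $w\mapsto\log\mathsf g(e^w)$ are concave and increasing. So the kernel of $P_\delta$ is log-concave on $(0,\infty)^2$. By Pr\'ekopa's theorem \cite{prekopa} that marginals of log-concave functions are log-concave, both $P_\delta$ and $\mathsf g$ preserve joint log-concavity in $x$ and a parameter $z$. Apply this to $f_z(x)=\1_{\{x>z\}}$ and to $f_z(x)=1-e^{-e^z}$. Then use $G(f_z)=\lim_su^{f_z}_s(x)/u_s(x)$, which follows from the proof of Lemma \ref{GA}.

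(b) Take $f\equiv1/(1+r)$ with $r>0$. If $N'$ is geometric with mean $1/p$, then $1-E(1-f)^{N'}=1/(1+pr)$. Let $\mathcal C$ be the class of functions $u(r)=\int(1+pr)^{-1}\varsigma(\mathrm dp)$, with $\varsigma$ a sub-probability measure on $[0,1]$. It is closed under mixtures and pointwise limits.

We claim that $\mathsf g$ preserves $\mathcal C$. It suffices to treat $\varsigma$ made of $k$ atoms in $(0,1]$. Then $u$ is rational, has $k$ poles in $(-\infty,-1]$, and has negative derivative elsewhere on $\mathbb R$. Hence $1+(e^\delta-1)u$ has one zero between any two consecutive poles, and one to the left of all of them. These are all its zeros. Thus $\mathsf g(u)$ vanishes at infinity and has $k$ simple poles, all below $-1$, whose residues are positive because $u'<0$. Since $\mathsf g(u(0))\le1$, partial fractions prove the claim.

It follows that $u^f_s(x)$, then $u^f_s(x)/u_s(x)$, and then $G(f)$ belong to $\mathcal C$ as functions of $r$. Since $1\le N<\infty$, the last mixing measure is a probability measure on $(0,1]$.
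\end{proof}

\section{Asymptotics of the Yaglom limit}\label{sec3}

Section \ref{s31} collects the estimates from which we start. In Section \ref{s32} we compute $G(f)$ for functions $f$ that test the configuration at a level $\ell\ll\eps^{-1}$. Sections \ref{s33} and \ref{s34} treat the higher levels. The theorems are proved in Sections \ref{s35} and \ref{s36}, and one calculation is postponed to Section \ref{s37}.

All limits are taken along a sequence $\eps\to0$. Parameters may depend on $\eps$ unless they are said to be fixed. The constants $C$ and $c$ are positive and independent of $\eps$.

\subsection{Extremal particles and the survival probability}\label{s31}

Let $(x_i(s))_i$ be a branching Brownian motion started from $0$, with neither drift nor absorption. Bramson \cite{bramson78} proved that its maximum exceeds $\beta s-\frac3{2\beta}\log s+y$ with probability at most $C(1+y)^2e^{-\beta y}$, for $s\ge2$ and $0\le y\le\sqrt s$. So for fixed $z$,
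\begin{equation}\label{bram}
P\big(\max_ix_i(s)\ge\beta s-z\big)\le Cs^{-5/4},\qquad s\ge1.
\end{equation}
Call $\bar f$ a \emph{test function} if $\bar f=\1_{(0,\infty)}$, or if $\bar f=1-e^{-\varphi}$ with $\varphi$ bounded, continuous, nondecreasing and zero near $-\infty$. Put $\bar u_r(y)=1-E\prod_i(1-\bar f(x_i(r)-\beta r-y))$. Then, as $r\to\infty$,
\begin{equation}\label{cr}
c_r(\bar f):=\int_0^\infty ye^{\beta y}\bar u_r(y)\dd y\ \longrightarrow\ c_\infty(\bar f):=-\log E\,Y_{\bar f}(\cE).
\end{equation}
For $\bar f=\1_{(0,\infty)}$, where the limit is $c_*$, this comes from \cite[Proposition 8.3]{bramson83}; see \cite{abk}. For $\bar f=1-e^{-\varphi}$ with $\varphi\ge0$ continuous and compactly supported, it is Theorem 2.1 and Proposition 2.3 in the arXiv version of \cite{abk}. The case of our test functions follows by cutting $\varphi$ off beyond a large $k$, because $c_r$ is monotone, is subadditive under $\oplus$, and satisfies $c_r(\1_{(k,\infty)})\le e^{-\beta k}c_r(\1_{(0,\infty)})$.

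We also need the profile of the survival probability. For the critical drift, it was found by Derrida and Simon \cite{ds} through a formal matching argument, and corresponding asymptotics were proved in \cite{ms}. We prove the version below in Section \ref{s37}. Let $\sigma(\xi)=\sin(\pi\xi)/(\pi(1-\xi))$ for $0<\xi<1$, and $\sigma(\xi)=1$ for $\xi\ge1$.

\begin{proposition}\label{surv}
Let $t\to\infty$ with $t\le\eps^{-3}$, and write $L=L(t)$. Uniformly in $x>0$,
\[
u_t(x)\sim\phi(L-x)\,\sigma(x/L)\,e^{-\eps(L-x)_+^2/2L}.
\]
\end{proposition}

Suppose that $t\to\infty$ and $\eps L=O(1)$. For fixed $a<1$, the proposition and \eqref{kappa} give
\begin{align}
u_t(x)&\sim\frac{\kappa L}\pi\,e^{\rho x-(\beta+\eps/2)L-\eps x^2/2L}\sin\frac{\pi x}L&&\text{uniformly in }x\le aL,\label{ubulk}\\
u_t(x)&\le C\big(1+(L-x)_+\big)e^{\beta(x-L)}&&\text{for all }x.\label{uall}
\end{align}
Using \eqref{uall} for $x\le L$ and $u_t\le1$ for $x>L$, we deduce that, with $C$ independent of $a$,
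\begin{equation}\label{utail}
\int_{aL}^\infty u_t\dd\nu\le\big(C(1-a)+o(1)\big)\int_0^{L/2}u_t\dd\nu .
\end{equation}

\subsection{Levels below $\eps^{-1}$}\label{s32}

Throughout this subsection $\ell\to\infty$ and $\eps\ell\to0$. We write $\alpha=\alpha(\ell)$, $\gamma=\gamma(\ell)$ and $\ell_s=\ell+\eps s$. For $b>0$, define $t(\ell,b)$ and $Q(\ell)$ by
\[
L(t(\ell,b))=\ell+\frac1\beta\log\frac{\kappa\ell^3}{2\pi^2b},\qquad Q(\ell)=e^{-\theta t(\ell,1)}.
\]
Since $\theta T'(z)=\beta\alpha(z)(1+O(\eps+1/z))$, we have for fixed $b>0$ and $v\in\mathbb R$,
\begin{equation}\label{Qlocal}
e^{-\theta t(\ell,b)}=Q(\ell)(b+o(1))^\alpha,\qquad Q(\ell+v)=Q(\ell)e^{-\alpha(\beta v+o(1))}.
\end{equation}
Note that $1/\gamma=o(\ell)$. So the same estimate on $T'$ gives
\begin{equation}\label{Qwide}
Q(\ell+v/\gamma)\sim Q(\ell)\,e^{\beta v-\beta v/\gamma}\qquad\text{if }\alpha\to1 .
\end{equation}
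Finally, $S(\ell+x)=S(\ell)+\alpha x+o(1)$ for $x=O(\log\ell)$, because $\alpha'(z)\le1/z$. Hence
\begin{equation}\label{QPsi}
Q(\ell)\sim\Psi(\ell).
\end{equation}

Fix $b_1,b_3\ge0$ and a test function $\bar f$, possibly zero. We consider $f=f_1\oplus f_2\oplus f_3$, where
\begin{equation}\label{threef}
f_1\equiv1-\exp(-2b_1e^{-\beta\ell}),\qquad f_2=\bar f(\,\cdot-\ell),\qquad f_3=u_{t(\ell,b_3)},
\end{equation}
with $f_3=0$ if $b_3=0$. These functions test the number of particles, the highest particles and the extinction time. We call $b=b_1+c_\infty(\bar f)+b_3$ the \emph{mass} of $f$, and assume $b>0$.

The next lemma says that after a time of order $\ell^2$, the solution depends on $f$ only through its mass. As in \cite{bramson83,hnrr}, we replace the nonlinearity by an absorbing boundary.

\begin{lemma}\label{bulk}
Fix $K\ge3$ and $a\in[3/4,1)$, and let $s\sim K\ell^2$. Then
\begin{gather}
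\limsup\ \sup_{0<x\le a\ell_s}\bigg|\frac{\ell^2e^{\beta(\ell_s-x)}u^f_s(x)}{2\pi b\,e^{-\pi^2K/2}\sin(\pi x/\ell_s)}-1\bigg|\le e^{-K},\label{bulk1}\\
\limsup\ e^{\beta\ell_s}\int_{a\ell_s}^\infty u^f_s\dd\nu\le C(1-a),\label{bulk2}
\end{gather}
where $C$ does not depend on $a$.
\end{lemma}

\begin{proof}
We use the classical change of variables for an interval of linearly growing length; see for example \cite{allwright}. For $r\ge0$ and $0\le x\le\ell_r$, put $y=\ell_r-x$, $\xi=x/\ell_r$, $\tau_r=r/(\ell\ell_r)$, and define $w$ by
\begin{equation}\label{appell}
u^f_r(x)=\ell^{-3/2}\ell_r^{-1/2}\,e^{-\beta y-\eps y^2/2\ell_r}\,w(\tau_r,\xi).
\end{equation}
Then $\mathrm d\tau_r=\ell_r^{-2}\dd r$, and \eqref{fkpp} becomes $\partial_\tau w=\frac12\partial_\xi^2w-\ell_r^2u^fw$. For $r\le s$, we have uniformly $\ell_r\sim\ell$ and $w\sim\ell^2e^{\beta y}u^f$. Also $\tau_s\to K$.

Let $\mathsf p_\tau$ and $\mathsf P_\tau$ be the Dirichlet heat kernel and semigroup on $(0,1)$. The method of images and the sine expansion give the following facts. For all $\tau>0$, we have $\mathsf p_\tau(\xi',\xi)\le C\xi'(1-\xi)$ if $\xi'\le\frac12$ and $\xi\ge\frac34$. The time of exit through $1$ from $\xi\le a$ has density at most $C_a\xi$. For $\tau\ge1$,
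\begin{equation}\label{sine}
\Big|\frac{\mathsf p_\tau(\xi',\xi)}{2e^{-\pi^2\tau/2}\sin(\pi\xi')\sin(\pi\xi)}-1\Big|\le\sum_{k\ge2}k^2e^{-(k^2-1)\pi^2\tau/2}\le e^{-\tau}.
\end{equation}

Fix $r\ge1$ and set $\eta=\int_r^su^f_{r'}(\ell_{r'})\dd r'$. Since $u^f$ is nondecreasing in $x$, $\eta$ bounds the total killing along any path between times $\tau_r$ and $\tau_s$. By \eqref{appell}, it also bounds $\int_{\tau_r}^{\tau_s}w(\tau,1)\dd\tau$. So for $\xi\le a$,
\begin{equation}\label{sandwich}
e^{-\eta}\,\mathsf P_{\tau_s-\tau_r}[w(\tau_r,\cdot)](\xi)\le w(\tau_s,\xi)\le\mathsf P_{\tau_s-\tau_r}[w(\tau_r,\cdot)](\xi)+C_a\xi\eta .
\end{equation}

We first show that $\eta\le Cr^{-1/4}+o(1)$, with $C$ independent of $r$. By subadditivity, we may treat the $f_i$ separately. For $f_2$, use \eqref{bram}. For $f_3$, the inequality $L'\ge\eps$ and \eqref{uall} give $u^{f_3}_{r'}(\ell_{r'})\le C\ell^{-3}\log\ell$ for $r'\le s$. For $f_1$, put $\ell^+=\ell+3\log\ell$. By the maximum principle, $u^{f_1}_{r'}(x)\le e^{\beta(x-\ell^+-\eps r')}+h(r',x)$ for $0<x<\ell^++\eps r'$, where $h$ solves the linear equation in this domain with initial value $f_1$ and zero boundary values. Apply \eqref{appell} to $h$, with $\ell^+$ in place of $\ell$. The point $x=\ell_{r'}$ corresponds to $1-\xi\le3\ell^{-1}\log\ell$, so
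\[
u^{f_1}_{r'}(\ell_{r'})\le\ell^{-3\beta}+C\sup_\tau\int_0^1\mathsf p_\tau(\xi',\xi)e^{-\beta\ell\xi'}\dd\xi'\le C\ell^{-3}\log\ell .
\]
As $s=O(\ell^2)$, the bound on $\eta$ follows.

Next we show that
\begin{equation}\label{mass}
\frac1\pi\int_0^1w(\tau_r,\xi)\sin(\pi\xi)\dd\xi\sim\int_0^{\ell_r}\frac{\ell_r}\pi\sin\Big(\frac{\pi x}{\ell_r}\Big)e^{\beta(\ell_r-x)}u^f_r(x)\dd x\to b_1+c_r(\bar f)+b_3 .
\end{equation}
For $f_1$, we have $u^{f_1}\le e^rf_1\to0$ up to time $r$. So the second integrand is at most $Cxe^{-\beta x}$, and by \eqref{FK} the integral has the same limit as $e^{\beta\ell}\int f_1\dd\nu$, namely $b_1$. For $f_2$, the quantity $u^{f_2}_r(\ell_r-y)$ is bounded by $\bar u_r(y)$ and converges to it, so the limit is $c_r(\bar f)$. For $f_3$, \eqref{ubulk} and \eqref{uall} show that $w(\tau_r,\xi)\to2\pi b_3\sin(\pi\xi)$ boundedly, so the limit is $b_3$. These three contributions come from the disjoint regions $x<\sqrt\ell$, $x>\ell-\sqrt\ell$ and $\sqrt\ell\le x\le\ell-\sqrt\ell$. Since $\max_iu^{f_i}\le u^f\le\sum_iu^{f_i}$, we get \eqref{mass}. Now insert \eqref{sine} and \eqref{mass} in \eqref{sandwich}, and let $\eps\to0$ and then $r\to\infty$. This proves \eqref{bulk1}.

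For \eqref{bulk2} we again treat the nonzero $f_i$ separately. We bound $f_2$ by the indicator of $(\ell-z,\infty)$, for a fixed $z$; to this function \eqref{bulk1} applies at level $\ell-z$. In each of the three cases, the corresponding function $e^{-\rho x}u^{f_i}_s(x)$ is log-concave, by Lemma \ref{shape}(a). By \eqref{bulk1}, it is smaller at $3\ell_s/4$ than at $\ell_s/2$. Hence it decreases beyond $3\ell_s/4$, and is at most $C\ell^{-2}e^{-\beta\ell_s}$ there. We use this bound on $[a\ell_s,(2-a)\ell_s]$, and the bound $u^{f_i}\le1$ further right.
\end{proof}

\begin{proposition}\label{low}
If $f$ is as in \eqref{threef} and has mass $b>0$, then $G(f)=Q(\ell)\,(b+o(1))^{\alpha}$.
\end{proposition}

\begin{proof}
Fix $\delta>0$ and let $g_\pm=u_{t(\ell,b_\pm)}$, where $b_\pm=b(1+\delta)^{\pm1}$. Lemma \ref{bulk} applies to $f$, $g_+$ and $g_-$. Choose $K$ large in terms of $\delta$, and put $s=K\ell^2$. By \eqref{bulk1}, for each fixed $a$ and all small $\eps$,
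\[
u^{g_+}_s\ge(1+\delta/2)u^f_s\quad\text{and}\quad u^f_s\ge(1+\delta/2)u^{g_-}_s\quad\text{on }(0,a\ell_s].
\]
Moreover, the $\nu$-integrals of these three functions over $(0,\ell_s/2)$ are at least $ce^{-\beta\ell_s}$, with $c$ independent of $a$. If $a$ is close enough to $1$, then \eqref{bulk2} and Lemma \ref{compare} give $G(u^{g_-}_s)\le G(u^f_s)\le G(u^{g_+}_s)$. By \eqref{Gflow}, this means $e^{-\theta t(\ell,b_-)}\le G(f)\le e^{-\theta t(\ell,b_+)}$. We conclude with \eqref{Qlocal}.
\end{proof}

The error term lies inside the power $\alpha$. This matters when $\ell\ll\eps^{-1/2}$, since then $\alpha\to0$.

\subsection{The Bessel process below a line}\label{s33}

For $a,q>0$, let $p_{a,q}(x)=\mathbb P_x(R_s<a+qs\text{ for all }s\ge0)$. A variant of Doob's formula \cite{doob} states that for $0<x\le a$,
\begin{equation}\label{doob}
x\,p_{a,q}(x)=g(a,x):=\sum_{k\in\mathbb Z}(x-2ka)e^{2kq(x-ka)}.
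\end{equation}
Indeed, $g(a+qs,x)$ is space-time harmonic and vanishes at $x=0$ and at $x=a+qs$. Thus $g(a+qs,R_s)/R_s$, stopped on the line, is a bounded martingale, and it tends to $1$ if the line is never hit.

We have $\partial_xg(a,0)=H(qa)$ and $-\partial_xg(a,a)=J(qa)$, where
\[
H(y)=\sum_{k\in\mathbb Z}(1-4k^2y)e^{-2k^2y},\qquad J(y)=\sum_{k\in\mathbb Z}\big((2k-1)^2y-1\big)e^{-2k(k-1)y}.
\]
In particular $p_{a,q}(0)=H(qa)$. Write $I(y)=\sqrt2\,\pi^{5/2}y^{-3/2}e^{-\pi^2/2y}$. Poisson summation gives $H(y)=I(y)\sum_{k\ge1}k^2e^{-(k^2-1)\pi^2/2y}$ and
\begin{equation}\label{poisson}
H'(y)=\frac{\pi^2}{2y^2}\,I(y)\,\Theta_N(y),\qquad J(y)=e^{y}I(y)\,\Theta_M(y).
\end{equation}
The first expansions show that $H'$ and $J$ are positive for $y\ge1$, and \eqref{poisson} shows this for $y\le1$. Hence, for $y$ bounded away from zero,
\begin{equation}\label{sizes}
J(y)\asymp y,\qquad 1-H(y)\asymp|\log H(y)|\asymp H'(y)\asymp ye^{-2y},\qquad|(\log H)''(y)|\le Cye^{-2y}.
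\end{equation}
If $qa$ is bounded away from zero, termwise differentiation gives $|\partial_x^2g(a,x)|\le Cq^2ae^{-2q(a-x)}$ on $[0,a]$. Taylor's formula at the two endpoints then yields, for $0<x<a$,
\begin{equation}\label{taylor}
g(a,a-x)=xJ(qa)\big(1+O(qx)\big),\qquad 1-p_{a,q}(x)=\big(1-H(qa)\big)\big(1+O(qxe^{2qx})\big).
\end{equation}

\begin{lemma}\label{wedge}
Let $f\in\cM$ and $a_s=a+qs$. Then
\[
e^{-\int_0^\infty u^f_s(a_s)\dd s}\int fp_{a,q}\dd\nu\le A(f)\le\int fp_{a,q}\dd\nu+\frac12\int_0^\infty J(qa_s)\,e^{\theta s-\rho a_s}\,u^f_s(a_s)\dd s .
\]
\end{lemma}

\begin{proof}
For the lower bound, keep in \eqref{Adiff} only the paths that stay below the line. For the upper bound, let $v=e^{\theta s-\rho x}u^f$ and $F(s)=\int_0^{a_s}v(s,x)g(a_s,x)\dd x$. Since $\partial_sv\le\frac12v''$, integration by parts gives $F'(s)\le\frac12J(qa_s)v(s,a_s)$. By \eqref{FK},
\[
F(s)=\int f(x)\,\mathbb E_x\Big[e^{-\int_0^su^f_r(R_r)\dd r};\ R_r<a_r\text{ for all }r\ge s\Big]\nu(\mathrm dx).
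\]
So $F(0+)=\int fp_{a,q}\dd\nu$ and $F(\infty)=A(f)$.
\end{proof}

\subsection{Levels of order $\eps^{-1}$ and above}\label{s34}

We begin with the normalization in Lemma \ref{GA}. Define the measure $\nu_t=A(1)^{-1}e^{\theta t}u_t\,\nu$, and let
\[
h_B(x)=\sqrt{\frac2{\pi^3B}}\;x\sin\Big(\frac{\pi x}B\Big)e^{(\pi^2-x^2)/2B}\,\1_{\{0<x<B\}}.
\]

\begin{lemma}\label{norm}
If $\eps^2t\to B\in(0,\infty)$, the image of $\nu_t$ under $x\mapsto\eps x$ converges weakly to $h_B(x)\dd x$. If $\eps z$ is bounded away from zero, then
\begin{equation}\label{APsi}
A(1)\Psi(z)\sim I(\eps z)\,e^{-\beta z}.
\end{equation}
\end{lemma}

\begin{proof}
Put $A_\eps=\kappa\sqrt{\pi/2}\,\omega^{3/2}\eps^{-9/4}e^{-\beta\omega\pi/(2\sqrt\eps)}$. When $\eps z$ is bounded away from zero,
\begin{equation}\label{Sfar}
S(z)=z-\frac{\omega\pi}{2\sqrt\eps}+\frac{\omega^2}{\eps z}+o(1),\qquad\gamma(z)\sim\frac{\omega^2}{\eps z^2},\qquad\gamma(z)\log z\to0 .
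\end{equation}
This gives \eqref{APsi} with $A_\eps$ in place of $A(1)$. If $\eps^2t\to B$, then $\eps L(t)\to B$. We compute $e^{\theta t}=e^{\theta T(L(t))}$ from \eqref{Sfar}. Together with \eqref{ubulk} and \eqref{utail}, this gives the first claim, again with $A_\eps$ in place of $A(1)$.

It remains to prove $A(1)\sim A_\eps$. Take $t=B\eps^{-2}$. Then $A(1)=e^{\theta t}\int u_t\,\Pi_{u_t,0}\dd\nu$. On the event that $R_s<\eps(t+s)/2$ for all $s$, \eqref{expbound} gives $\int_0^\infty u_{t+s}(R_s)\dd s\le C\eps^{-1}e^{-\beta B/2\eps}\to0$. By Brownian scaling, all limit points of $A(1)/A_\eps$ therefore lie between $\int h_B\,p_{B/2,1/2}\dd x$ and $\int h_B\dd x$. After the substitution $x\to x\sqrt B$, dominated convergence shows that both integrals tend to $\int_0^\infty\sqrt{2/\pi}\,x^2e^{-x^2/2}\dd x=1$ as $B\to\infty$.
\end{proof}

\begin{lemma}\label{highM}
If $\eps z$ is bounded away from zero, then $A(1)\,\P(M>z)\sim c_*e^{-\rho z}J(\eps z)$.
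\end{lemma}

\begin{proof}
Let $f=\1_{(z,\infty)}$ and fix $r\ge1$. The left side is $A(f)=e^{\theta r}A(u^f_r)$. We apply Lemma \ref{wedge} to $u^f_r$, with $a=z+\eps r$ and $q=\eps$. By \eqref{bram}, $\int_0^\infty u^f_{r+s}(a_s)\dd s\le Cr^{-1/4}$. By \eqref{sizes},
\[
J(\eps a_s)e^{\theta s-\rho a_s}=e^{-\rho a}J(\eps a+\eps^2s)e^{-\eps^2s/2}\le Ce^{-\rho a}J(\eps a).
\]
The quantity $u^f_r(a-y)$ converges to $\bar u_r(y)$ and is bounded by it, and $\bar u_r$ has Gaussian decay. So by \eqref{taylor},
\[
\int u^f_r\,p_{a,\eps}\dd\nu=e^{-\rho a}\int_0^ae^{\rho y}g(a,a-y)u^f_r(a-y)\dd y\sim e^{-\rho z}J(\eps z)\,c_r(\1_{(0,\infty)}).
\]
Now let $r\to\infty$.
\end{proof}

For $N$ we need more than the leading order of $\Phi$, since the far tail of $N$ is carried by the correction to $\Phi(\lambda)\approx\lambda\E N$.

\begin{lemma}\label{highN}
Let $n>1$ be real, and suppose that $y=\frac\theta2\log(n\sqrt{\log n})$ is bounded below by a positive constant. Then
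\[
1-\rho^2A(1)\,n\,\Phi(1/n)\sim1-H(y).
\]
\end{lemma}

\begin{proof}
Let $f\equiv1-e^{-1/n}$ and $u=u^f$. Under $\mathbb P$, let $R_0$ have the probability law $\rho^2\nu$. By Lemma \ref{GA} and \eqref{Adiff}, $\rho^2A(1)\Phi(1/n)=\rho^2A(f)=f\,\mathbb E[e^{-\int u_s(R_s)\dd s}]$. We call a term negligible if it is $o(ye^{-2y})$. Since $e^{-2y}=(n\sqrt{\log n})^{-\theta}$, the terms $n^{-1/2}$ and $nf-1$ are negligible. By \eqref{sizes}, we must show that
\[
\Sigma:=\mathbb E\Big[1-e^{-\int_0^\infty u_s(R_s)\dd s}\Big]
\]
equals $1-H(y)$ up to a negligible term. Set
\[
\mu=\frac2\rho,\qquad q=\frac\theta\rho,\qquad a_0=\frac1\mu\log(n\sqrt{\log n}),\qquad\delta=\eps^{-1/2},\qquad a_\pm=a_0\pm\delta .
\]
Then $qa_0=y$, $q\delta\to0$ and $a_\pm\asymp\log n$. Integrating \eqref{taylor} against $\rho^2\nu$, and noting that $\mathbb P(R_0>a_-)$ is negligible, we get
\begin{equation}\label{cross}
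\mathbb P(R_s\ge a_\pm+qs\text{ for some }s)\sim1-H(y).
\end{equation}
The first moment bound for the process without absorption, followed by an exponential tilt of parameter $\mu$, gives
\begin{equation}\label{tilt}
u_s(x)\le\frac1n\,e^{\mu(x-qs)}\,E\big[e^{-\mu\mathsf Z};\,\mathsf Z>0\big]\le\frac{C}{n\sqrt s}\,e^{\mu(x-qs)},
\end{equation}
where $\mathsf Z$ is Gaussian with mean $x-2qs$ and variance $s$.

\emph{Lower bound on $\Sigma$.} We use the upper bound of Lemma \ref{wedge} with $a=a_+$. Here $\theta s-\rho a_s=-\rho a$. By \eqref{sizes} and \eqref{cross}, it is enough to show that
\[
\Sigma'=n\,e^{-\rho a}\int_0^\infty qa_s\,u_s(a_s)\dd s
\]
is negligible. At $x=a_s$, split the expectation in \eqref{tilt} according to whether $\mathsf Z\le|a-qs|/2$. Using also $u\le\sqrt u$, we get
\[
u_s(a_s)\le C(\log n)^{1/4}e^{\mu\delta/2}s^{-1/4}\big(e^{-(a-qs)^2/16s}+e^{-\mu|a-qs|/4}\big).
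\]
With the substitution $s=ar/q$,
\[
\int_0^\infty a_ss^{-1/4}\big(e^{-(a-qs)^2/16s}+e^{-\mu|a-qs|/4}\big)\dd s\le Ca\,(a/q)^{3/4}(qa)^{-1/2}=C(a/q)^{5/4}.
\]
Since $\rho/\mu=1+\theta$, we have $ne^{-\rho a}=e^{-2y-\rho\delta}(\log n)^{-1/2}$. Altogether $\Sigma'\le Cq^{-5/4}e^{-\delta/2}\,ye^{-2y}$, which is negligible.

\emph{Upper bound on $\Sigma$.} Since $u_s\le e^s/n$, the times $s\le\frac12\log n$ contribute at most $n^{-1/2}$. At later times, \eqref{tilt} gives $u_s(x)\le Ce^{\mu(x-qs-a_0)}$. By \eqref{cross}, it is enough to show that
\[
\Sigma''=\mathbb E\int_0^\infty e^{\mu(R_s-qs-a_0)}\1_{\{R_s-qs\le a_-\}}\dd s\le\int_{-\infty}^{-\delta}\mu e^{\mu w}\int_0^\infty\mathbb P(R_s-qs\ge a_0+w)\dd s\dd w
\]
is negligible. View $R$ as the norm of a Brownian motion in $\mathbb R^3$, and note that $\int_0^\infty\mathbb P_0(R_s\ge qs)\dd s=3q^{-2}$. By the strong Markov property and the triangle inequality, the integral $\int_0^\infty\mathbb P_0(R_s\ge a+qs)\dd s$ is at most $3q^{-2}(1-H(qa))$ for $a>0$. For $a\le0$, it is at most $2|a|/q+12q^{-2}$. So it is at most $Cq^{-2}ye^{-2qa}$ for every real $a\le a_0$. Using the triangle inequality again, and $\mathbb Ee^{2qR_0}\le C$, we obtain
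\[
\Sigma''\le Cq^{-2}ye^{-2y}\int_{-\infty}^{-\delta}e^{(\mu-2q)w}\dd w\le Cq^{-2}e^{-\delta}\,ye^{-2y},
\]
which is negligible.
\end{proof}

\subsection{Proof of Theorem \ref{local}}\label{s35}

We pass from $\Phi$ to the law of $N$ by a Tauberian argument.

\begin{lemma}\label{tauber}
Let $n\to\infty$ through integers, and fix $\alpha_0\in[0,1]$. Suppose that for some $D>0$, $a$ and $a'$ depending on $\eps$, we have $D^{-1}(\Phi(\lambda/n)-a-a'\lambda)\to F(\lambda)$ for every $\lambda>0$, where $F''(\lambda)=-\Gamma(2-\alpha_0)\lambda^{\alpha_0-2}$. Then $n\P(N=n)\sim D$.
\end{lemma}

\begin{proof}
The converging functions are concave and have convex derivatives, so their first and second derivatives converge. Thus the Laplace transform of $D^{-1}x^2\,\P(N/n\in\mathrm dx)$ converges to that of $x^{1-\alpha_0}\dd x$. By the continuity theorem, $\P(x_1<N/n\le x_2)\sim D\int_{x_1}^{x_2}x^{-1-\alpha_0}\dd x$ for fixed $0<x_1<x_2$. Apply this to short intervals on both sides of $1$, and use Lemma \ref{shape}(b).
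\end{proof}

\begin{proof}[Proof of Theorem \ref{local}]
By passing to subsequences, we may assume that $\alpha=\alpha(z)\to\alpha_0$, and that $\eps z$ either tends to zero or is bounded away from zero. In the latter case $\alpha_0=1$.

We start with $M$. If $\eps z\to0$, the first formula in \eqref{locM} follows from Proposition \ref{low} and \eqref{QPsi}. Otherwise it follows from Lemma \ref{highM}, \eqref{poisson} and \eqref{APsi}. In both cases (using \eqref{Qlocal} in the first), for each fixed $v$,
\[
\log\P(M>z+v)-\log\P(M>z)=-\alpha(\beta v+o(1)).
\]
By Lemma \ref{shape}(a), $M$ has a right-continuous density and the left side is concave in $v$. Its right derivative at $v=0$ is therefore equivalent to $-\beta\alpha$. This is the second formula.

We turn to $N$. Suppose first that $\eps z\to0$. Proposition \ref{low} gives
\begin{equation}\label{Philow}
\Phi(\lambda/n)=Q(z)(\lambda/2+o(1))^\alpha .
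\end{equation}
If $\alpha_0<1$, then $(\Phi(\lambda/n)-Q(z))/(\alpha Q(z))\to\int_1^{\lambda/2}x^{\alpha_0-1}\dd x$. Lemma \ref{tauber} applies with $D=\alpha Q(z)2^{-\alpha_0}/\Gamma(1-\alpha_0)$, which proves \eqref{locN}.

Now let $\alpha_0=1$. The function $k(z)=\log\big(\rho^2A(1)e^{\beta z}\Phi(e^{-\beta z})\big)$ is concave by Lemma \ref{shape}(a). Let $k'$ be its right derivative, and let $y=y(z)$ be as in Lemma \ref{highN}, with $n=e^{\beta z}$. We claim that
\begin{equation}\label{kprime}
k'(z)\sim\beta\tilde\gamma,\qquad\text{where }\ \tilde\gamma=\begin{cases}\gamma(z)&\text{if }\eps z\to0,\\ \eps H'(y)/(\beta H(y))&\text{otherwise.}\end{cases}
\end{equation}
In the first case, Proposition \ref{low} and \eqref{Qwide} give $k(z+v/\gamma(z))-k(z)\to\beta v$ for fixed $v$, and the claim follows by concavity. In the second case, Lemma \ref{highN} says that $k(z)\sim\log H(y)$. For small fixed $v$, we have $y(z+v/\eps)=y+v+o(1)$. So by \eqref{sizes},
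\[
k(z+v/\eps)-k(z)=\frac{H'(y)}{H(y)}\big(v+O(v^2)+o(1)\big),
\]
and the claim again follows by concavity.

This argument does not require $e^{\beta z}$ to be an integer, so $k'(z+v)\sim\beta\tilde\gamma$ for each fixed $v$. As $\tilde\gamma\to0$, we get
\[
\Phi(\lambda/n)=\lambda\Phi(1/n)\,e^{k(z-\beta^{-1}\log\lambda)-k(z)}=\lambda\Phi(1/n)\big(1-\tilde\gamma\log\lambda+o(\tilde\gamma)\big).
\]
Lemma \ref{tauber}, with $F(\lambda)=-\lambda\log\lambda$, yields $n\P(N=n)\sim\tilde\gamma\,\Phi(1/n)$. Since $1/\Gamma(1-\alpha)\sim\gamma(z)$, it remains to check that this is equivalent to $\frac12\gamma(z)\Psi(z)\Theta_N(y)$. If $\eps z\to0$, this follows from \eqref{Philow} and \eqref{QPsi}. Otherwise $y\sim\eps z$ and $\gamma(z)\sim\pi^2\eps/(2\beta y^2)$. Then \eqref{poisson} and \eqref{APsi} give
\[
\tilde\gamma\,\Phi(1/n)\sim\frac{\eps H'(y)}{2\beta nA(1)}\sim\tfrac12\gamma(z)\Psi(z)\Theta_N(y).\qedhere
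\]
\end{proof}

\subsection{Proof of Theorem \ref{joint}}\label{s36}

\begin{proof}[Proof of (i)]
Let $\gamma_0=1/(1+r^2)$. Fix $b_1>0$ and a continuous test function $\bar f=1-e^{-\varphi}$. Put $b=b_1+c_\infty(\bar f)$ and
\[
Y(\ell)=\exp\Big(-2b_1Ne^{-\beta\ell}-\int\varphi(x-\ell)\,\X_0(\mathrm dx)\Big).
\]
Consider levels $\ell\to\infty$ with $\gamma(\ell)\to\gamma_0$, and the windows $\mathcal I=(t(\ell,1),t(\ell,e^{-\beta h})]$ for $0<h\le1$. By \eqref{Gflow}, Proposition \ref{low} with $b_3=1$ and with $b_3=e^{-\beta h}$, and \eqref{Qlocal},
\[
\E[Y(\ell)\,|\,\zeta\in\mathcal I]=\frac{(b+1+o(1))^\alpha-(b+e^{-\beta h}+o(1))^\alpha}{1-(e^{-\beta h}+o(1))^\alpha}\ \longrightarrow\ \frac{\int_{e^{-\beta h}}^1(b+x)^{-\gamma_0}\dd x}{\int_{e^{-\beta h}}^1x^{-\gamma_0}\dd x}.
\]
This includes the case $\alpha\to0$. By monotonicity in $b_3$, the convergence is locally uniform in $h>0$. The limit is $(1+b)^{-\gamma_0}+O(h)$. On the event $\zeta\in\mathcal I$ we have $|m(\zeta)-\ell|\le h$ for small $\eps$, and so $Y(\ell-h)\le Y(m(\zeta))\le Y(\ell+h)$. The two bounds have the same form as $Y(\ell)$, with masses $be^{\pm\beta h}$. Hence
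\begin{equation}\label{window}
\E[Y(m(\zeta))\,|\,\zeta\in\mathcal I]=(1+b)^{-\gamma_0}+O(h)+o(1).
\end{equation}

Fix $0<v_1<v_2$. On the interval $(t+v_1/\theta,t+v_2/\theta]$, we have uniformly $L\to\infty$ and $\sqrt\eps L\to\omega r$, and so $\gamma(L)\to\gamma_0$. Since $L'\ge\eps$, the image of this interval under $L$ has length bounded below. For small $h$, we can thus divide the interval into windows with parameters in $[h/2,h]$. The estimate \eqref{window} holds along every sequence of such windows, hence uniformly over them. Summing, and letting $h\to0$,
\[
\E\big[Y(m(\zeta));\ v_1<\theta(\zeta-t)\le v_2\,\big|\,\zeta>t\big]\to(e^{-v_1}-e^{-v_2})(1+b)^{-\gamma_0}.
\]
Now $(1+b)^{-\gamma_0}=Ee^{-bW}$ is the corresponding Laplace transform of $(W/2,\ \cE+\beta^{-1}\log W)$. The allowed functions $\varphi$ form a cone whose differences include $C^1_c(\mathbb R)$, so vague convergence follows. Functions $\varphi$ supported far to the right show that no particle escapes to $+\infty$. So the maximum converges jointly with the point measure.
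\end{proof}

The remaining cases have a common structure. For a level $\ell$, let $f$ be any of the three functions
\begin{equation}\label{three}
f_1\equiv1-\exp(-e^{-\beta\ell}),\qquad f_2=\1_{(\ell,\infty)},\qquad f_1\oplus f_2 .
\end{equation}
We will show that $\E[Y_f(\X_0)\,|\,\zeta>t]$ has the same limit for all three, given by the asserted distribution function at the point corresponding to $\ell$. This suffices. Indeed, the limit laws are continuous and the scale of the fluctuations tends to infinity, so $\exp(-Ne^{-\beta\ell})$ can be replaced by $\1_{\{N^*\le\ell\}}$. Then $N^*$, $M$ and $\max(N^*,M)$ have the same limit law after rescaling, which forces the rescaled difference $N^*-M$ to tend to $0$ in probability. Finally, replacing $t$ by $t+v/\theta$ for fixed $v$ leaves the limit unchanged and affects the centering and scaling negligibly. This gives the independence from $V$.

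\begin{proof}[Proof of (ii)]
Here $L(t)\sim\eps t$, and $\gamma=\gamma(m(t))\sim\omega^2/(\eps^3t^2)\to0$. Fix $v>0$ and put
\[
\ell=m(t)-\frac v{\beta\gamma},\qquad t'=t(\ell,1),\qquad\Delta=e^{v/\gamma}.
\]
Then $\ell\sim L(t)$ and $e^{\beta(L(t)-L(t'))}\sim\Delta$. Also $e^{-\theta t}\sim Q(m(t))$, so \eqref{Qwide} gives $Q(\ell)/\Delta\sim e^{-v}e^{-\theta t}$. By \eqref{Gflow}, we must prove
\begin{equation}\label{goal2}
G(f\oplus u_t)-G(f)\sim Q(\ell)/\Delta .
\end{equation}
Let $b$ be the mass of $f$. Since $\alpha\to1$, Proposition \ref{low} gives $G(f)\sim bQ(\ell)$ and $G(f\oplus u_{t'})\sim(b+1)Q(\ell)$.

The function $e^{\beta y}\phi(y)$ is convex and vanishes at $-\infty$, so it is increasing. Proposition \ref{surv} therefore gives $u_t\ge(1-o(1))\Delta^{-1}u_{t'}$ on $(0,\infty)$. The function $\lambda\mapsto G(f\oplus\lambda u_{t'})$ is concave on $[0,1]$, so
\[
G(f\oplus u_t)-G(f)\ge(1-o(1))\Delta^{-1}\big(G(f\oplus u_{t'})-G(f)\big)\sim Q(\ell)/\Delta .
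\]

For the upper bound, fix $\delta>0$. Let $s=K\ell^2$ and $\Pi=\Pi_{u^f_s,0}$. Since $u^{f\oplus u_t}_s-u^f_s\le u_{t+s}$, \eqref{Adiff} gives
\[
e^{-\theta s}\big(A(f\oplus u_t)-A(f)\big)\le\int u_{t+s}\Pi\dd\nu\le(1+\delta)\int_0^{a\ell_s}u_{t+s}\Pi\dd\nu .
\]
The last step holds for $a$ close to $1$, by \eqref{utail} and the monotonicity of $\Pi$. Both $L(t+s)-L(t)$ and $L(t'+s)-L(t')$ equal $\eps s+\omega^2K+o(1)$, because $L'-\eps\sim\omega^2/\ell^2$ in this range. So on $(0,a\ell_s]$, by \eqref{ubulk} and then \eqref{bulk1} with $K$ large,
\[
u_{t+s}\sim\Delta^{-1}u_{t'+s}\le(1+\delta)(b\Delta)^{-1}u^f_s .
\]
As $\int u^f_s\Pi\dd\nu=e^{-\theta s}A(f)$, the left side of \eqref{goal2} is eventually at most $(1+\delta)^3G(f)/(b\Delta)$. This proves \eqref{goal2}.
\end{proof}

In the last two cases a rough location of the front is enough.

\begin{lemma}\label{rough}
Suppose that $\eps\ell$ is bounded away from zero, and let $f$ be one of the functions \eqref{three}. For each $\eta>0$ there is $C_\eta$ such that, for small $\eps$, we have $u^f_s(x)\ge1/3$ whenever $s\ge C_\eta\ell$ and $x\ge(1+\eta)(\ell+\eps s)$.
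\end{lemma}

\begin{proof}
Let $0\le v\le\beta$ and $d>0$ be such that $\chi=1-v^2/2-\pi^2/2d^2\ge0$. Suppose that $g\in\cM$ satisfies $g\ge\lambda$ on $(x_0,\infty)$. Put $\xi=x-x_0-(\rho-v)s$, and let $a$ solve $a'=\chi a-a^2$ with $a(0)=\lambda$. Then $a(s)e^{v(\xi-d)}\sin(\pi\xi/d)$ is a subsolution of \eqref{fkpp} on $0<\xi<d$. By comparison and monotonicity in $x$,
\begin{equation}\label{strip}
u^g_s(x)\ge e^{-vd}\frac{\lambda e^{\chi s}}{1+\lambda\int_0^se^{\chi r}\dd r}\qquad\text{for }x\ge x_0+(\rho-v)s+d .
\end{equation}
For $g=f$ we can take $\lambda=\frac12e^{-\beta(\ell-x_0)}$, with $x_0=0$ or $x_0=\ell$. For $s\ge10\ell$, take $d=s^{1/3}$ and choose $v$ so that $\chi s=\beta(\ell-x_0)$. Then $(\beta-v)s=\ell-x_0+O(s^{1/3}+\ell^2/s)$, and \eqref{strip} gives
\[
u^f_s(x)\ge e^{-2s^{1/3}}\qquad\text{for }x\ge\ell+\eps s+C(s^{1/3}+\ell^2/s).
\]
Apply \eqref{strip} again, to $g=u^f_s$, with $v=0$, $d=\pi$ and duration $4s^{1/3}$. At time $s+4s^{1/3}$ this gives the lower bound $1/3$ on a region of the same form, with a larger $C$. Since $s^{1/3}\le C(\ell+\eps s)^{2/3}$, the lemma follows.
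\end{proof}

\begin{proof}[Proof of (iii) and (iv)]
Take $\ell=y/\eps$ with fixed $y\in(0,B)$ in case (iii), and $\ell=y\sqrt t$ with fixed $y>0$ in case (iv). In both cases $\ell\le\eps t$ eventually. By \eqref{Gflow}, Lemma \ref{GA} and \eqref{Adiff},
\begin{equation}\label{cond}
\E[Y_f(\X_0)\,|\,\zeta>t]=\int(1-f)\,\Pi\dd\nu_t,\qquad\Pi=\Pi_{f\oplus u_t,f}.
\end{equation}
The integrand is nonincreasing and lies in $[0,1]$. By \eqref{expbound}, the killing rate in $\Pi$ is at most $5e^{\beta(x-\ell-\eps s)}$. For fixed $\eta>0$, the total killing thus tends to $0$ along paths that stay below $(1-\eta)(\ell+\eps s)$. By Lemma \ref{rough}, the killing rate is at least $1/3$ above $(1+\eta)(\ell+\eps s)$ after time $C_\eta\ell$.

In case (iii), rescale space by $\eps$ and time by $\eps^2$. The two bounds, with $\eta\to0$, show that $\Pi(x/\eps)\to p_{y,1}(x)$ for $x\ne y$. By Lemma \ref{norm}, \eqref{cond} converges to $\int_0^yh_B\,p_{y,1}\dd x$. By \eqref{doob}, this is the stated formula. It is continuous in $y$ and tends to $0$ as $y\to0$. At $y=B$ the sum unfolds to
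\[
\sqrt{\frac2{\pi^3B}}\,e^{\pi^2/2B}\int_0^\infty x\sin\Big(\frac{\pi x}B\Big)e^{-x^2/2B}\dd x=1,
\]
so it is a distribution function on $[0,B]$.

In case (iv), $\eps\sqrt t\to\infty$, so the first bound gives $\Pi(x\sqrt t)\to1$ for $x<y$. During the time interval $[0,2C_\eta\ell]$, both the Bessel process and the line move by $o(\ell)$ in probability. So the second bound gives $\Pi(x\sqrt t)\to0$ for $x>y$.

It remains to show that the image of $\nu_t$ under $x\mapsto x/\sqrt t$ converges to the law of $Z$. Let $t_1=B\eps^{-2}$ with $B$ fixed. By \eqref{FK}, $\nu_t$ has mass at least $1$, and it is dominated by the measure obtained by running the Bessel process from $\nu_{t_1}$ for time $t-t_1$. By Lemma \ref{norm}, the latter measure converges after rescaling to $\int h_B\dd x$ times the law of $Z$. Since $\int h_B\dd x\to1$ as $B\to\infty$, the proof is complete.
\end{proof}

\subsection{Calculations for the survival probability}\label{s37}

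Here we prove Proposition \ref{surv}. We join the travelling wave to a sine profile, as suggested by the formal argument of \cite{ds}, and show that suitable multiples of the result are sub- and supersolutions.

\begin{proof}[Proof of Proposition \ref{surv}]
Write $\cN U=\partial_tU-\cL U+U^2$, $y=L(t)-x$ and $d=L'-\eps$. The identity $T'(L)L'=1$ reads
\begin{equation}\label{ode}
\beta d=\frac{\pi^2}{2L^2}+\frac{3L'}{2L}.
\end{equation}
For large $L$, uniformly in $\eps$, it implies $L'\le1$, $d=O(L^{-2}+\eps/L)$ and
\[
d^2+L|L''|+L^{-4}\le Cr(t),\qquad\text{where }r(t)=L'\,(L^{-2}+\eps/L).
\]

\emph{An approximate solution.} Define
\[
U_0=\kappa ye^{-\beta y},\qquad U_1=\frac{\kappa L}\pi\sin\Big(\frac{\pi y}L\Big)\exp\Big(-(\beta-d)y-\frac{L'y^2}{2L}\Big),\qquad\phi_1=\phi(y)-U_0 .
\]
The function $\psi=e^{\beta y}\phi$ satisfies $\psi''=2e^{-\beta y}\psi^2$. With \eqref{kappa}, this shows that $\phi_1$ and its first two derivatives are $O(y^2e^{-2\beta y})$ for $y\ge1$. Direct differentiation gives
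\[
\cN\phi=d\,\phi',\qquad(\partial_t-\cL)\phi_1=d\,\phi_1'-\phi^2,
\]
and, using \eqref{ode} in the last step,
\[
\frac{(\partial_t-\cL)U_1}{U_1}=\frac{3L'}{2L}+\frac{\pi^2}{2L^2}-\beta d+\frac{d^2}2+\frac{L''}{2L}(L^2-x^2)=O(r(t))\qquad(0<x<L).
\]
Let $\chi$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. Set
\[
U=\phi(y)+\chi(y)(U_1-U_0)-\chi(y-L/2)\,\phi_1 ,
\]
which vanishes at $x=0$. We examine three regions as $L\to\infty$, uniformly in $\eps$.
\begin{itemize}
\item For $y\le2$, the term $\chi(U_1-U_0)$ tends to zero together with the derivatives that appear in $\cN$. So $U\sim\phi\ge c$ and $\cN U=o(U^2)$.
\item For $2\le y\le L^{1/3}$, we have $U=U_1+\phi_1$ and $U_1\sim U_0$, and hence $U\sim\phi$. Therefore $\cN U=O(r)U_1+d\,\phi_1'+U^2-\phi^2=O(r)U+o(U^2)$.
\item For $L^{1/3}\le y<L$, we have $U=U_1+(1-\chi(y-L/2))\phi_1$ and $U_1\le Ce^{-y}$. The second term is present only for $y\le L/2+2$, where $U_1\ge ce^{-2y}$. So this term and its derivatives are $O(e^{-y/2}U_1)$. Hence $U\sim U_1$ and $\cN U=O(r+e^{-y/2})U=O(r)U$.
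\end{itemize}
Thus there is a constant $C_1$ with the following property. For each $\delta\in(0,1/2)$ there is $L_0$, independent of $\eps$, such that for $t\ge t_0:=T(L_0)$ and $x>0$,
\begin{equation}\label{resid}
0<U\le e^{\delta},\qquad|\cN U|\le\delta U^2+C_1r(t)U .
\end{equation}
The same three cases, with $dL=O(1/L+\eps)$, show that as $\eps\to0$ and $t\to\infty$, uniformly in $x$,
\begin{equation}\label{Ushape}
U(t,x)\sim\phi(L-x)\,\sigma(x/L)\,e^{-\eps(L-x)_+^2/2L}.
\end{equation}

\emph{Comparison.} We have $\int_{t_0}^tr\le1/L_0+\eps\log L(t)$. After increasing $L_0$, we may assume that $C_1\int_{t_0}^tr\le\delta$ for all $t\le2\eps^{-3}$ and small $\eps$. Put $z_\pm(t)=\exp\big(\pm(2\delta+C_1\int_{t_0}^tr)\big)$. Since
\[
\cN(zU)=z\big((z'/z)U+\cN U+(z-1)U^2\big),
\]
\eqref{resid} shows that $z_+U$ is a supersolution and $z_-U$ is a subsolution of \eqref{fkpp}.

At time $t_0$ we have $z_-U\le1=u_0$. There is also $x_1$, independent of $\eps$, such that at time $t_0$ we have $z_+U\ge1$ for $x\ge x_1$ and $z_+U\ge cx$ for $x\le x_1$. Let $\hat u_t\ge u_t$ be the survival probability for the critical drift. It tends to $0$ pointwise \cite{kesten}, and the first moment bound gives $\hat u_{t+1}(x)\le Cx\int_0^\infty x'e^{-\beta x'}\hat u_t(x')\dd x'$ for $x\le x_1$. So there is $t_1$, independent of $\eps$, with $u_{t_1}\le z_+(t_0)U(t_0,\cdot)$. The comparison principle now yields
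\[
e^{-3\delta}\,U(t+t_0,x)\le u_t(x)\le e^{3\delta}\,U(t+t_0-t_1,x)\qquad\text{for }t_1\le t\le\eps^{-3}.
\]
The times $t_0$ and $t_1$ are bounded, and $L'\to0$ as $\eps\to0$ and $t\to\infty$. So these time shifts change $L$ by $o(1)$. The logarithmic derivative in $L$ of the right side of \eqref{Ushape} is bounded uniformly in $x$. Since $\delta$ is arbitrary, the proposition follows.
\end{proof}

\end{document}
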